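# Fractional Maps and Their Entropy: How Chaos in α-Families of Maps Depends on the Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have suggested that an α-family of maps becomes more chaotic as its order α grows. We determine how the topological entropy of the Caputo Standard α-family depends on α and on the kick strength $K$. For $\alpha>1$ and $K\le\pi^\alpha$ the entropy equals $(\alpha/\pi)K^{1/\alpha}$, up to an error of order $\log\log(\alpha+2)$ that is uniform in $K$. Companion formulas cover all other values of α and $K$. At fixed $K$ the entropy therefore grows like $\alpha/\pi$, and chaos appears at kick strengths that are superexponentially small in α. The growth is not monotone: for large $K$ the entropy first falls from about $\log K$ to about $(e/\pi)\log K$. The same laws hold for a large class of periodic kicks. In the Logistic α-family, by contrast, the entropy of bounded trajectories never exceeds $\log2$.

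**Keywords:** Discrete map · Fractional dynamical system · Map with memory · Topological entropy · Geometry of numbers

## 1. Introduction

Tarasov and Zaslavsky [2] obtained maps with power-law memory by integrating fractional differential equations with periodic kicks. Edelman [1] extended the construction to every order $\alpha>0$ and introduced the Standard and Logistic α-families. His main dynamical conclusion was that complexity and chaos increase with α. It rested on simulations and on the stability of short cycles for $\alpha\le3$, and the case $\alpha>2$ was left largely open, also in [3]. Later work produced equations for asymptotic cycles of any order [4] and for bifurcation points [5]; see the review [6]. To our knowledge, no estimate of the entropy as a function of α has been published.

Much more is known about the regular Standard Map, $\alpha=2$. Its chaotic orbits at large $K$ can be coded by integer sequences [7], and its topological entropy is of order $\log K$ [8, 9]. Positivity of its metric entropy for large $K$ has recently been announced [10, 11]. These results fix the dimension and let $K$ grow.

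Here we estimate the entropy from both sides for all α and all $K$ at once. The upper bound adapts the covering argument behind Ruelle's inequality [12] to infinite memory. The lower bound codes trajectories by integer sequences, as in [7], but it needs no large $K$. We find the sequences by the geometry of numbers, combining Minkowski's principle with cube slicing as in Bombieri and Vaaler [13]. Both bounds are logarithmic integrals over the unit circle, like the Mahler measures that give the entropy of algebraic dynamical systems [14]. For the Logistic family we use Gromov's volume argument [15].

## 2. Integer and Fractional Maps

### 2.1 Caputo Universal Map

Let $\alpha>0$, $N=\lceil\alpha\rceil$, $U_0=0$, and $U_n=n^{\alpha-1}/\Gamma(\alpha)$ for $n\ge1$. The Caputo Universal Map of [1] is

$$x_n=P(n)-K\sum_{k=0}^{n-1}U_{n-k}\,G(x_k),\qquad n\ge0. \tag{1}$$

Here $K>0$, and $P$ is an arbitrary real polynomial of degree less than $N$, which carries the initial conditions. The period of the kicks is $1$. A period $T$ amounts to replacing $K$ by $KT^\alpha$.

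Except in Section 4.4, we assume that $G$ is $C^2$ and $2\pi$-periodic, with zeros $a_\pm$ such that $G'(a_+)>0>G'(a_-)$. We put $\lambda_\pm=|G'(a_\pm)|$ and $\Lambda=\max|G'|$. The Standard α-family is the case $G=\sin$.

Write $\hat u(z)=\sum u_nz^n$, and let $\langle\cdot\rangle$ denote the mean over the unit circle. Let $\mathcal W$ be the Wiener algebra of functions on the circle with finite norm $\|\hat u\|=\sum|u_n|$. Let $\mathcal W_+$ be its subalgebra of power series.

**Lemma 1.** The function $V=(1-z)^\alpha\hat U$ belongs to $\mathcal W_+$, and $V(1)=1$.

*Proof.* The polylogarithm $\hat U=\mathrm{Li}_{1-\alpha}/\Gamma(\alpha)$ is analytic in $\mathbb C\setminus[1,\infty)$, and $\hat U(e^{-s})-s^{-\alpha}$ is analytic for $|s|<2\pi$ [16, §25.12]. Hence $V(1)=1$ and $V'=O(1+|1-z|^{\alpha-1})$ in the unit disc. Thus $V'$ lies in the Hardy space $H^1$, and Hardy's inequality gives $\sum|V_n|<\infty$. ∎

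Since $(1-z)^\gamma\in\mathcal W_+$ for $\gamma\ge0$, the function $\hat W=(1-z)^N\hat U$ is also in $\mathcal W_+$. Equation (1) is equivalent to

$$\hat x=\frac{q(z)}{(1-z)^N}-K\hat U\,\widehat{G(x)} \tag{2}$$

for some real polynomial $q$ of degree less than $N$. With $e_j=(-1)^j\binom Nj$, it follows that

$$\sum_{j=0}^Ne_jx_{n-j}+K\sum_{k=0}^{n-1}W_{n-k}G(x_k)=0,\qquad n\ge N. \tag{3}$$

### 2.2 Entropy

Call two trajectories $(n,\varepsilon)$-separated if their distance modulo $2\pi$ exceeds $\varepsilon$ at some time $k<n$. Let $\mathcal N(n,\varepsilon)$ be the largest number of pairwise separated trajectories, and put

$$h(\alpha,K)=\lim_{\varepsilon\to0}\ \limsup_{n\to\infty}\frac1n\log\mathcal N(n,\varepsilon).$$

For integer α, the function $\hat W$ is a polynomial of degree at most $N$. Then (3) defines a map of the $N$-torus, and $h$ is its usual topological entropy. For $G=\sin$, the order $\alpha=2$ gives the regular Standard Map. The order $\alpha=3$ gives the 3D Standard Map of [1], up to a double cover.

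Our main result is stated in terms of the function

$$\Phi(t)=\frac1\pi\int_0^\pi\log^+\frac t\theta\,d\theta=\begin{cases}t/\pi,&0<t\le\pi,\\[2pt]1+\log(t/\pi),&t\ge\pi.\end{cases}$$

**Theorem 1.** There is a constant $C$, depending only on $G$, such that the following holds for all $K>0$.

(a) If $\alpha>1$, then
$$-\log(7+2\log\alpha)-C\ \le\ h(\alpha,K)-\alpha\,\Phi(K^{1/\alpha})\ \le\ C .$$

(b) If $0<\alpha\le1$, then $\bigl|h(\alpha,K)-\log^+(K/\Gamma(\alpha))\bigr|\le C$.

For the Standard α-family one may take $C=6$.

Section 3 proves two general bounds, and Section 4 evaluates them.

## 3. Entropy of the Universal Map

Put
$$H(\alpha,K)=\tfrac12\bigl\langle\log(1+K^2|\hat U|^2)\bigr\rangle .$$
Let $\mathcal T_n(\varphi)$ be the $n\times n$ Toeplitz matrix with symbol $\varphi$. We use Szegő's theorem [17]: if $\varphi\ge0$ is continuous and $\log\varphi$ is integrable, then $n^{-1}\log\det\mathcal T_n(\varphi)\to\langle\log\varphi\rangle$.

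### 3.1 Upper bound

**Proposition 1.** $h(\alpha,K)\le H(\alpha,K\Lambda)+\frac12\log(8\pi e)$.

*Proof.* Divide the circle into equal arcs of length $\varepsilon$. The itinerary of a trajectory is the sequence of arcs that it visits. Then $\mathcal N(n,\varepsilon)$ is at most the number of itineraries of length $n$. We bound the number of ways in which an itinerary of length $n\ge N$ can continue for $L$ more steps.

Fix a trajectory $x$ with this itinerary, and let $x'$ be any other one. For $k<n$ choose $\delta_k\equiv x_k'-x_k \pmod{2\pi}$ with $|\delta_k|\le\varepsilon$. For $k\ge n$ define $\delta_k$ by

$$\sum_{j=0}^N e_j\delta_{k-j}+K\sum_{j<k}W_{k-j}\bigl[G(x_j+\delta_j)-G(x_j)\bigr]=0. \tag{4}$$

The $e_j$ are integers and $e_0=1$. So (3) and induction give $\delta_k\equiv x'_k-x_k\pmod{2\pi}$ for all $k$.

At $k=n+i$, the times before $n$ contribute at most $\varepsilon\tau_i$ to (4), where
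$$\tau_i=\sum_{j>i}\bigl(|e_j|+K\Lambda|W_j|\bigr)\longrightarrow0 .$$
By induction on $i$, the vector $\delta=(\delta_n,\dots,\delta_{n+L-1})$ is $O_L(\varepsilon)$, uniformly in $n$, $x$ and $x'$. Linearizing (4) gives
$$\|M\delta\|_2\le\varepsilon\Bigl(\sum_{i<L}\tau_i^2\Bigr)^{1/2}+O_L(\varepsilon^2),\qquad M=M_1+KM_2J .$$
Here $M_1=(e_{i-l})$ and $M_2=(W_{i-l})$ are lower triangular $L\times L$ matrices, and $J=\mathrm{diag}(G'(x_{n+i}))$. Since $W_0=0$, we have $\det M=1$.

Fix $\gamma>0$. For all large $L$, and all $\varepsilon$ small enough in terms of $L$, we obtain $\|M\delta\|_2\le\gamma\varepsilon\sqrt L$. The continuations are therefore no more numerous than the cubes of a grid of side $\varepsilon$ that meet this ellipsoid.

These cubes lie within distance $\varepsilon\sqrt L$ of the ellipsoid. Comparing support functions shows that they lie in the image of the unit ball under
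$$\varepsilon\sqrt{2L}\,\bigl(I+\gamma^2M^{-1}M^{-T}\bigr)^{1/2}.$$
The unit ball has volume at most $(2\pi e/L)^{L/2}$, and $\det M=1$. Hence the number of cubes is at most
$$(4\pi e)^{L/2}\det(MM^T+\gamma^2I)^{1/2}.$$

For every $u\in\mathbb R^L$ we have $\|M^Tu\|_2^2\le2\|M_1^Tu\|_2^2+2K^2\Lambda^2\|M_2^Tu\|_2^2$. The vectors on the right are truncations of convolutions. By Parseval's identity, $MM^T+\gamma^2I\le\mathcal T_L(\varphi_\gamma)$, where
$$\varphi_\gamma=2|1-z|^{2N}+2K^2\Lambda^2|\hat W|^2+\gamma^2 .$$
This bound depends neither on $n$ nor on the itinerary. Iterating over blocks of length $L$ gives
$$h\le\tfrac12\log(4\pi e)+\tfrac1{2L}\log\det\mathcal T_L(\varphi_\gamma).$$
Let $L\to\infty$, and then let $\gamma\downarrow0$. Szegő's theorem, monotone convergence and $\langle\log|1-z|\rangle=0$ give the claim. ∎

The Riemann–Liouville Universal Map of [1] is (1) with $P(n)$ replaced by $\sum_{k=1}^{N-1}c_kn^{\alpha-k}/\Gamma(\alpha-k+1)$. The $N$-th difference of this sum tends to zero. For initial data in a bounded set, it adds to (4) a term smaller than $\varepsilon^2$ once $n$ is large. So Proposition 1 holds for that family too, with bounded sets of initial data.

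### 3.2 Lower bound

**Proposition 2.** Let $G(a)=0$ and $G'(a)=\sigma\lambda$, with $\sigma=\pm1$ and $\lambda>0$. Put
$$\mu=\max\{1,\max|G''|/\lambda\},\qquad F=1+\sigma K\lambda\hat U,\qquad f=1/F .$$
Suppose that $F$ has no zeros on the unit circle, that it has $d\le N$ zeros in the open disc (with multiplicity), and that $\|1-f\|\le B$. Then
$$h(\alpha,K)\ge\langle\log|F|\rangle-\log(16\pi\mu B).$$

*Proof.* Constants $C_i$ below may depend on $\alpha$, $K$, $G$ and $B$. They never depend on $n$, $L$ or the sequences $m$. Put $\eta=1/(4\mu B)$. Since $f(1)=0$, we have $B\ge1$, so $\eta\le1/4$.

**Step 1: the linear problem.** By Lemma 1, $E=(1-z)^\alpha F$ lies in $\mathcal W_+$ and has no zeros on the circle. Write $E=pE_0$, where $p$ is a real polynomial of degree $d$ whose zeros are those of $F$ in the disc. By Wiener's theorem, $1/E_0\in\mathcal W_+$. Fix $r\in(0,1)$ larger than the moduli of the zeros of $p$.

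All Laurent expansions are taken in the annulus $r<|z|<1$. The coefficients $f_j$ of $f=(1-z)^\alpha/(pE_0)$ are summable, and $f_j=O(r^{|j|})$ for $j<0$. The coefficients of $f/(1-z)^{N-1}$ are also summable, because $\alpha>N-1$. Their partial sums are the coefficients $\psi_j$ of $f/(1-z)^N$, so the $\psi_j$ are bounded.

Let $\mathcal H$ be the space of Laurent coefficient sequences $(y_k)_{k<0}$ of real rational functions with denominator $p$ and numerator of degree less than $d$. It has dimension $d$, so
$$|y_k|\le C_1r^{|k|}\|y\|_\infty\qquad(y\in\mathcal H). \tag{5}$$

Let $u$ be a bounded real sequence that vanishes for $k<0$. Then $pf\hat u$ is holomorphic in the disc, so $(f*u)_{k<0}\in\mathcal H$. Likewise $(\psi*q)_{k<0}\in\mathcal H$ for every real polynomial $q$, and this element vanishes only if $p$ divides $q$. Hence there is a unique polynomial $q[u]$ of degree less than $d$ such that
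$$(\psi*q[u])_k=(f*u)_k\quad\text{for all }k<0 . \tag{6}$$
It depends linearly on $(f*u)_{k<0}$, and
$$\|\psi*q[u]\|_\infty\le C_2\sup_{k<0}|(f*u)_k| . \tag{7}$$

**Step 2: integer sequences.** Regard $\mathbb R^n$ as the space of sequences supported in $[0,n)$, and put
$$\mathcal B_n=\{m\in\mathbb R^n:\ \|f*m\|_\infty\le\eta/4\pi\}.$$
The map $m\mapsto f*m$ into $\ell^2(\mathbb Z)$ has Gram matrix $\mathcal T_n(|f|^2)$.

Vaaler's theorem [18] states that every $n$-dimensional central section of a cube of side $1$ has volume at least $1$. Apply it to the coordinates $|k|\le k_0$ of $f*m$, and let $k_0\to\infty$. This gives
$$\mathrm{vol}\,\mathcal B_n\ge(\eta/2\pi)^n\det\mathcal T_n(|f|^2)^{-1/2}.$$

By van der Corput's extension of Minkowski's theorem [19, Ch. III], a compact convex symmetric set of volume $v$ in $\mathbb R^n$ contains at least $2^{-n}v$ integer points. Szegő's theorem now yields
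$$\liminf_{n\to\infty}\frac1n\log\#(\mathcal B_n\cap\mathbb Z^n)\ge\langle\log|F|\rangle-\log(16\pi\mu B). \tag{8}$$

**Step 3: each integer sequence is followed by a trajectory.** Define $g$ by $G(a+\xi)=\sigma\lambda(\xi-g(\xi))$. Then $|g(\xi)|\le\mu\xi^2/2$. Let $R_j$ be the coefficients of $1-f$. Choose $\beta>0$ so small that
$$e^{2\beta}r<1,\qquad \sum_j|R_j|e^{\beta\max(-j,0)}\le2B .$$
Let $L\ge N$ be a large integer, and put $w_k=\min\{1,e^{\beta(k-L)}\}$.

Take an integer point of $\mathcal B_n$ and shift it to the right by $2L$. Call the result $m$. On the set
$$\mathcal S=\{(\xi_k)_{k\ge0}:\ |\xi_k|\le\eta w_k\}$$
define a map $\Psi$ as follows. Extend $g(\xi)=(g(\xi_k))$ by zero to $k<0$, put $u=2\pi m+g(\xi)$, and set
$$\Psi(\xi)_k=-2\pi(f*m)_k+(R*g(\xi))_k+(\psi*q[u])_k,\qquad k\ge0 .$$
We estimate the three terms.

*First term.* It is at most $\eta/2$ for every $k$. For $k<L$, the bound (5), applied before the shift, improves this to $\frac\eta2C_1r^{2L-k}$. If $C_1r^L\le1$, the first term is therefore at most $\eta w_k/2$ for all $k$.

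*Second term.* We have $w_{k-j}^2\le w_{k-j}\le w_ke^{\beta\max(-j,0)}$. So this term is at most $\mu B\eta^2w_k=\eta w_k/4$.

*Third term.* For $k<0$ we have $|(f*m)_k|\le C_3r^{2L}\le C_3e^{-2\beta L}$, and
$$|(f*g(\xi))_k|\le C_4\sum_{j\ge0}r^je^{2\beta(j-L)}\le C_5e^{-2\beta L}.$$
By (7), the third term is at most $C_6e^{-2\beta L}$. For large $L$ this is at most $\eta e^{-\beta L}/4\le\eta w_k/4$.

Thus there is an $L$, independent of $n$ and $m$, for which $\Psi(\mathcal S)\subset\mathcal S$. The set $\mathcal S$ is convex and compact in the product topology, and $\Psi$ is continuous by dominated convergence. The Schauder–Tychonoff theorem gives a fixed point $\xi$.

Write $\hat g$ for the generating function of $g(\xi)$. By (6), the fixed point equation reads
$$\hat\xi=\hat g+f\cdot\Bigl(\frac{q[u]}{(1-z)^N}-2\pi\hat m-\hat g\Bigr).$$
Multiplying by $F$ gives
$$\hat\xi+2\pi\hat m=\frac{q[u]}{(1-z)^N}-K\hat U\,\sigma\lambda(\hat\xi-\hat g).$$
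Therefore $x_k=a+2\pi m_k+\xi_k$ satisfies (2) with $q=q[u]+a(1-z)^{N-1}$. Since $d\le N$, this polynomial has degree less than $N$. So $x$ is a trajectory of (1).

**Step 4: separation.** Let $m\ne m'$ be two of these sequences, and let $k\ge2L$ be the first index at which they differ. Subtracting the two equations (3) at time $k$ gives
$$2\pi\le2\pi|m_k-m_k'|\le\bigl(2^N+K\Lambda\|\hat W\|\bigr)\max_{j\le k}|\xi_j-\xi_j'| .$$
Because $\eta\le1/4$, the number $|\xi_j-\xi'_j|$ is the distance between $x_j$ and $x'_j$ modulo $2\pi$. The trajectories are thus pairwise $(n+2L,\varepsilon_0)$-separated, with $\varepsilon_0=\pi/(2^N+K\Lambda\|\hat W\|)$. Now (8) proves the proposition. ∎

## 4. Standard and Logistic α-Families

### 4.1 Periodic kicks for 0 < α ≤ 1

Kaluza's theorem [20] says that if $u_0=1$ and $(u_n)$ is positive and log-convex, then $1/\hat u=1-\sum_{j\ge1}b_jz^j$ with all $b_j\ge0$. Apply it to $u_n=(n+1)^{\alpha-1}$, and put
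$$D=1/\hat u=\frac{z}{\Gamma(\alpha)\hat U}.$$
Since $\hat u(z)\to\infty$ as $z\uparrow1$, we have $\sum b_j=1$ and $\|D\|=2$. Jensen's inequality gives $\langle\log|D|\rangle\ge\log|D(0)|=0$. Hence
$$H(\alpha,K\Lambda)\le\tfrac12\log\bigl(4+K^2\Lambda^2/\Gamma(\alpha)^2\bigr).$$
Proposition 1 now gives the upper bound in Theorem 1(b).

For the lower bound take $a=a_+$ and put $K'=K\lambda_+/\Gamma(\alpha)$. If $K'<4$, the bound follows from $h\ge0$. Let $K'\ge4$. Then $F=(D+K'z)/D$ has no zeros on the circle, and by Rouché's theorem it has exactly one zero in the disc.

On the circle, $f=y/(1+y)$ with $y=D/(K'z)$ and $\|y\|\le1/2$. So $\|1-f\|\le2$ and $|F|\ge K'/4$. Proposition 2 gives
$$h\ge\log K'-\log(128\pi\mu).$$
This proves Theorem 1(b). For $G=\sin$ we have $\lambda_\pm=\Lambda=\mu=1$, and $\log(128\pi)<6$.

### 4.2 Periodic kicks for α > 1

The Lipschitz summation formula [21] states that $\hat U(e^{-s})=\sum_{j\in\mathbb Z}(s+2\pi ij)^{-\alpha}$ for $\alpha>1$ and $\mathrm{Re}\,s>0$. By continuity, for $0<\theta<2\pi$,

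$$\hat U(e^{-i\theta})=e^{-i\pi\alpha/2}A(\theta)+e^{i\pi\alpha/2}A(2\pi-\theta),\qquad A(\theta)=\sum_{j\ge0}(\theta+2\pi j)^{-\alpha}. \tag{9}$$

The real part of $\hat U$ therefore has the sign of $\cos(\pi\alpha/2)$ on the whole circle. This is what lets us apply Proposition 2 at every order.

For $\kappa>0$ put $Y(\theta)=\kappa\,[A(\theta)-A(2\pi-\theta)]$. This function decreases from $+\infty$ to $-\infty$ and is odd about $\theta=\pi$. Its derivative satisfies

$$|Y'(\theta)|=\kappa\alpha\sum_{j\in\mathbb Z}|\theta+2\pi j|^{-\alpha-1}. \tag{10}$$

Keeping the term $j=0$ and integrating from $\theta$ to $\pi$, we get

$$Y(\theta)\ge\kappa(\theta^{-\alpha}-\pi^{-\alpha}),\qquad0<\theta\le\pi. \tag{11}$$

Equation (9) also gives

$$\kappa|\hat U(e^{-i\theta})|\ge|Y(\theta)|,\qquad\kappa\Bigl|\frac d{d\theta}\hat U(e^{-i\theta})\Bigr|\le|Y'(\theta)|. \tag{12}$$

**Lemma 2.** For $\alpha>1$ and $\kappa>0$,
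$$-1\le H(\alpha,\kappa)-\alpha\Phi(\kappa^{1/\alpha})\le\tfrac12\log26 .$$

*Proof.* Let $0<\theta\le\pi$. By (11) and (12), $|\hat U|\ge\theta^{-\alpha}(1-\theta/\pi)$.

For an upper bound, note that $A(\theta)-A(2\pi-\theta)$ is an alternating series with decreasing terms, so it is at most $\theta^{-\alpha}$. Also
$$A(\theta)\le\theta^{-\alpha}\Bigl(1+\sum_{j\ge1}(2j+1)^{-\alpha}\Bigr)\le\theta^{-\alpha}\Bigl(1+\frac1{2(\alpha-1)}\Bigr),$$
and $|\cos(\pi\alpha/2)|\le\min\{1,\pi(\alpha-1)/2\}$. By (9),
$$|\hat U|\le2|\cos(\pi\alpha/2)|A(\theta)+\theta^{-\alpha}\le(3+\pi/2)\theta^{-\alpha}<5\theta^{-\alpha}.$$
It follows that
$$\log(1-\theta/\pi)\le\tfrac12\log(1+\kappa^2|\hat U|^2)-\log^+(\kappa\theta^{-\alpha})\le\tfrac12\log26 .$$
Now average over $(0,\pi)$. ∎

**Lemma 3.** Let $\alpha>1$ and $\kappa\ge\alpha^{-\alpha}$. Choose $\sigma=\pm1$ with $\sigma\cos(\pi\alpha/2)\ge0$, and put $F=1+\sigma\kappa\hat U$ and $f=1/F$. Then:

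1. $F$ has no zeros on the circle, and $\langle\log|F|\rangle\ge H(\alpha,\kappa)$.
2. $F$ has at most $N$ zeros in the disc.
3. $\|1-f\|\le7+2\log\alpha$.

*Proof.* By (9), $\mathrm{Re}(\sigma\hat U)\ge0$ on the circle. Hence $|F|^2\ge1+\kappa^2|\hat U|^2$, which proves the first claim.

The number $d$ of zeros in the disc is the winding number of $(1-z)^\alpha F$ along the circle. In one turn, the argument of $(1-z)^\alpha$ increases by $\pi\alpha$. The argument of $F$ changes by at most $\pi$, since $\mathrm{Re}\,F>0$. So $d\le(\alpha+1)/2\le N$.

For the third claim, regard $f$ as a function of $\theta$. It vanishes at $0$ and $2\pi$. By (12),
$$|f|^2\le\frac1{1+Y^2},\qquad|f'|\le\frac{|Y'|}{1+Y^2}.$$
The total variation of $f$ is thus at most $\pi$, so $|f_j|\le1/(2|j|)$ for $j\neq0$.

Put $u^2=\langle|f|^2\rangle$, $v^2=\langle|f'|^2\rangle$ and $t_0=\kappa\pi^{-\alpha}$. The terms $j=0$ and $j=-1$ of (10), with convexity, give $|Y'|\ge2\alpha t_0/\pi$. Changing the variable from $\theta$ to $Y$, we obtain

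$$u^2\le\min\Bigl\{1,\frac\pi{4\alpha t_0}\Bigr\},\qquad v^2\le\frac12\sup_{0<\theta\le\pi}\frac{|Y'|}{1+Y^2}. \tag{13}$$

Let $0<\theta\le\pi$ and $t=\kappa\theta^{-\alpha}$. Since $\theta\le|\theta+2\pi j|$ for all $j$, and $\alpha+1\ge2$, equation (10) gives
$$|Y'|\le\frac{\alpha t}\theta\sum_j\frac{\theta^2}{(\theta+2\pi j)^2}=\frac{\alpha t}\theta\cdot\frac{\theta^2}{4\sin^2(\theta/2)}\le\frac{\pi^2\alpha t}{4\theta}.$$
There are two cases.

- If $t\ge2t_0$, then $Y\ge t/2$ by (11). Also $t/\theta=\kappa^{-1/\alpha}t^{1+1/\alpha}\le\alpha(4+t^2)$. Hence $|Y'|/(1+Y^2)\le\pi^2\alpha^2$.
- If $t<2t_0$, then $\theta>\pi/2$. Hence $|Y'|\le\pi\alpha t_0$.

With (13), this gives $u^2v^2\le\max\{\pi^2\alpha^2/2,\ \pi^2/8\}<5\alpha^2$.

We finish with a frequency splitting in the manner of [22]. Let $n_1=\lceil u^{-2}\rceil$ and $n_2=\max\{n_1,\lceil v^2\rceil\}$, so that $n_2/n_1\le1+u^2v^2$. Use the Cauchy–Schwarz inequality for $|j|\le n_1$ and for $|j|>n_2$, and use $|f_j|\le1/(2|j|)$ in between. Then
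$$\|f\|\le u\sqrt{2n_1+1}+\log\frac{n_2}{n_1}+v\sqrt{2/n_2}\le\sqrt5+\log(1+5\alpha^2)+\sqrt2<6+2\log\alpha .\qquad∎$$

*Proof of Theorem 1(a).* We have
$$\alpha\Phi(K^{1/\alpha})=\frac1\pi\int_0^\pi\log^+(K\theta^{-\alpha})\,d\theta .$$
So multiplying $K$ by a constant $c>0$ changes this quantity by at most $|\log c|$. Proposition 1 and Lemma 2 give
$$h\le\alpha\Phi(K^{1/\alpha})+|\log\Lambda|+\tfrac12\log(208\pi e).$$

For the lower bound choose $\sigma$ as in Lemma 3. Take $a=a_\sigma$ and $\kappa=K\lambda_\sigma$. If $\kappa\ge\alpha^{-\alpha}$, then Proposition 2 and Lemmas 2 and 3 give
$$h\ge\alpha\Phi(\kappa^{1/\alpha})-1-\log(16\pi\mu)-\log(7+2\log\alpha).$$
If $\kappa<\alpha^{-\alpha}$, then $\alpha\Phi(\kappa^{1/\alpha})<1/\pi$, and the same inequality holds because $h\ge0$. Replacing $\kappa$ by $K$ costs at most $|\log\lambda_\sigma|$.

For $G=\sin$, the two constants are $\frac12\log(208\pi e)<4$ and $1+\log(16\pi)<5$. ∎

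### 4.3 Dependence on the order

**Corollary 1.** For every $G$ as in Section 2.1, and in particular for the Standard α-family, the following hold.

(i) **Linear growth.** For each fixed $K>0$, as $\alpha\to\infty$,
$$h(\alpha,K)=\frac\alpha\pi+O(\log\log\alpha).$$
For kicks of a fixed period $T$, the slope $1/\pi$ is replaced by $\Phi(T)$.

(ii) **Weak kicks.** For all large α, the entropy is positive whenever $K\ge(4\log\log\alpha/\alpha)^\alpha$.

(iii) **Failure of monotonicity.** As $K\to\infty$, we have $h(2,K)=\log K+O(1)$, whereas
$$\inf_{\alpha>1}h(\alpha,K)=\frac e\pi\log K+O(\log\log\log K).$$
The order $\alpha=\log K$ attains the infimum to this accuracy.

*Proof.* (i) The quantity $\alpha\Phi((KT^\alpha)^{1/\alpha})$ differs from $\alpha\Phi(T)$ by at most $|\log K|$.

(ii) Here $\alpha\Phi(K^{1/\alpha})\ge(4/\pi)\log\log\alpha$. Since $4/\pi>1$, this exceeds $\log(7+2\log\alpha)+C$ for large α.

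(iii) Put $\ell=\log K$. For $\alpha\le\ell/\log\pi$, the main term of Theorem 1(a) is $\ell-(\log\pi-1)\alpha$, which decreases in α. For larger α it is $\alpha e^{\ell/\alpha}/\pi$. Its minimum is therefore $e\ell/\pi$, attained at $\alpha=\ell$.

For $\alpha\le3\ell$ the error in Theorem 1(a) is $O(\log\log\ell)$. For $\alpha>3\ell$ and large $\ell$, we have $h\ge\alpha/\pi-\log(7+2\log\alpha)-C>e\ell/\pi$. ∎

### 4.4 Logistic α-family

Now replace $KG$ in (1) by a polynomial $Q$ of degree $\nu\ge1$. The Logistic α-family has $Q(x)=x-Kx(1-x)$. Define the entropy as in Section 2.2, but use the distance on $\mathbb R$ and count only trajectories with $\sup_k|x_k|\le\rho$.

**Theorem 2.** For every $\alpha>0$ and every $\rho$, in both the Caputo and the Riemann–Liouville families, this entropy is at most $\log\nu$.

*Proof.* We follow Gromov [15]. Define $\Theta:\mathbb C^n\to\mathbb C^n$ by
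$$\Theta(x)_j=x_j+\sum_{k<j}U_{j-k}Q(x_k),\qquad 0\le j<n .$$
This is a triangular polynomial automorphism whose components have degree at most $\nu$. The initial terms of either family span a linear subspace $\Pi\subset\mathbb C^n$ of dimension $N'\le N$. If $N'=0$, there is only one trajectory, so assume $N'\ge1$.

All trajectory segments of length $n$ lie on $Z=\Theta^{-1}(\Pi)$. This is a smooth variety of dimension $N'$. By Bézout's theorem its degree is at most $\nu^n$.

Let $\omega$ be the volume of the unit ball in $\mathbb C^{N'}$. The part of $Z$ in a ball of radius $t$ centered on $Z$ has volume between $\omega t^{2N'}$ and $(\deg Z)\,\omega t^{2N'}$ [23]. The balls of radius $\varepsilon/2$ about separated segments are disjoint. They all lie in the ball of radius $2\rho\sqrt n+\varepsilon$ about one of the segments. Hence
$$\mathcal N(n,\varepsilon)\le\nu^n\bigl(2+4\rho\sqrt n/\varepsilon\bigr)^{2N},$$
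and the claim follows. ∎

For the Logistic family the bound is $\log2$. The regular Logistic Map already attains it at $\alpha=1$, $K=4$.

## 5. Conclusion

For periodic kicks, the growth of chaos with the order that was proposed in [1] holds as an asymptotic law. The entropy of the Caputo family is $\alpha/\pi$ to leading order, whatever the strength and shape of the kicks. This includes the integer members of the family, so the $N$-dimensional Standard Map has entropy $N/\pi+O(\log\log N)$.

The law has two limits. For strong kicks, raising the order from $2$ to $\log K$ lowers the entropy by the factor $e/\pi\approx0.865$. For logistic kicks, no order produces more entropy among bounded trajectories than the regular map already has.

Several questions remain open. Our lower bound is proved for Caputo initial conditions; for the Riemann–Liouville family we have only the upper bound. We do not know whether the $\log\log\alpha$ error can be replaced by a constant. Because of the additive error, Theorem 1 does not decide whether the entropy is positive at a fixed order and arbitrarily small $K$. Finally, topological entropy counts trajectories and does not describe Lebesgue-typical initial conditions.
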